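\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Limit distributions and dominating values]{Limit distributions and dominating values of Hodge spectral exponents of plane curve singularities}
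\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all limits of the distributions of Hodge spectral exponents of reduced plane curve singularities, and the sequences that converge to each of them. The limit records the proportions of infinitely near points of each multiplicity. We also obtain optimal ranges of dominating values in the sense of K.~Saito. For every irreducible plane curve with Milnor number $\mu$, all $r<7/10$ and all $r\leqslant 1-C\log\mu/\sqrt\mu$ are dominating. Neither the number $7/10$ nor the order $\log\mu/\sqrt\mu$ can be improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon(\C^{n+1},0)\to(\C,0)$ be a holomorphic germ with an isolated critical point and Milnor number $\mu$. Steenbrink \cite{St} attached to $f$ its \emph{Hodge spectral exponents}
\[
0<\alpha_1\leqslant\dots\leqslant\alpha_\mu<n+1,
\]
rational numbers placed symmetrically about $(n+1)/2$. K.~Saito \cite{KS} proposed to compare the probability distribution
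\[
D_f(s)=\frac1\mu\sum_{i=1}^\mu\delta(s-\alpha_i)
\]
with the density $N_{n+1}(s)$ of a sum of $n+1$ independent uniform variables on $[0,1]$. Throughout, convergence of distributions means weak convergence.

\begin{definition}
The \emph{cumulative difference function} of $f$ is
\[
\phi_f(r)=\int_0^rN_{n+1}(s)\,ds-\frac1\mu\#\{\alpha_i\leqslant r\},\qquad 0<r<\frac{n+1}2 .
\]
The number $r$ is a \emph{dominating value} if $\phi_f(r)>0$.
\end{definition}

Saito's programme leads to two questions. He asked the first for the limit $N_{n+1}$; we allow any limit.

\begin{question}\label{Q1}
Which distributions are limits of $D_f$ as $\mu\to\infty$, and which sequences of germs converge to a given one?
\end{question}

\begin{question}\label{Q2}
Which values are dominating?
\end{question}

Saito proved convergence to $N_{n+1}$ for quasi-homogeneous germs whose weights tend to zero and for certain sequences of irreducible plane curves. Almir\'on and Schulze \cite{AS} proved it for dilations of a Newton diagram. The closest predecessor of the present paper is the work of Alberich-Carrami\~nana, \`Alvarez Montaner and G\'omez-L\'opez \cite{AAG}. Starting from M.~Saito's description of the spectrum of an irreducible plane curve \cite{MS}, they computed $\phi_f$ and proved the following.

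\begin{theorem}[\cite{AAG}]
For a sequence of irreducible plane curves, $D_f\to N_2$ if and only if $\beta_g/\mu\to0$, where $\beta_g$ is the last term of the Puiseux characteristic.
\end{theorem}

They also exhibited a sequence with a different limit, although its log-canonical thresholds tend to zero.

On Question \ref{Q2}, Tomari \cite{To} proved that $1/2$ is dominating for every plane curve. Almir\'on and Schulze showed that the log-canonical threshold of an irreducible plane curve is dominating, except for $y^2=x^3$ and $y^2=x^5$. For irreducible curves, \cite{AAG} gives intervals of dominating values around $1/2$. For $y^m=x^{m+1}$ the upper ends of these intervals tend to $1/2$ as $m$ grows. In higher dimension, the assertion that $1$ is dominating is the Durfee--Saito inequality; see Liu, Yau and Zhang \cite{LYZ} for a proof when $n\geqslant3$ and for other recent work on it. Eriksson and Freixas i Montplet \cite{EF} conjecture that every positive integer $r\leqslant n/2$ is dominating.

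We treat all reduced plane curves. Our tool is an exact formula for $\phi_f$ in terms of infinitely near points (Theorems \ref{thm:count} and \ref{thm:phi}).

Question \ref{Q1} receives a complete answer in Theorem \ref{thm:limits}. Let $D_j$ be the limit distribution of $y^j=x^k$ as $k\to\infty$. The limits of plane curves are exactly the mixtures
\[
c_\infty N_2+\sum_{j\geqslant2}c_jD_j,
\]
and $c_j$ is the limiting share of $\mu$ contributed by the infinitely near points of multiplicity $j$. Such a mixture is a limit of irreducible curves exactly when the integers $j$ with $c_j>0$ are totally ordered by divisibility.

For Question \ref{Q2}, Theorem \ref{thm:dom} shows that the non-dominating values of a curve with $b$ branches lie within $O(b\log\mu/\sqrt\mu)$ of $1$. In particular, each $r<1$ is dominating for all but finitely many equisingularity classes with $b$ branches. For irreducible curves the order $\log\mu/\sqrt\mu$ is attained, and $(0,7/10)$ is the largest interval starting at $0$ on which all of them are dominated (Theorem \ref{thm:branch}).

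We do not settle the conjecture of Eriksson and Freixas i Montplet. Our only result in higher dimension is an asymptotic, non-strict form of it for Thom--Sebastiani sums of plane curves (Corollary \ref{cor:TS}).

\section{Plane curve singularities}

From now on $f\in\cO=\C\{x,y\}$ is reduced and singular at the origin $O$, with multiplicity $m$ and $b$ branches. Then
\[
2\mu\,\phi_f(r)=\mu r^2-2\,\#\{\alpha_i\leqslant r\}\qquad(0<r<1).
\]
We write $\{x\}$ for the fractional part of $x$, and $B(x)=\{x\}(1-\{x\})$. The facts on infinitely near points used below can be found in \cite{Ca}.

\subsection{Infinitely near points}

Let $\pi\colon X\to(\C^2,O)$ be the minimal embedded resolution among those that blow up $O$, and let $\cK$ be the set of points blown up. For $P\in\cK$, let $m_P\geqslant1$ be the multiplicity of the strict transform at $P$. Let $E_P\subset X$ be the exceptional component of $P$, and $v_P$ the order of $f$ along $E_P$.

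We write $P\to Q$ if $P$ is proximate to $Q$. A point $P\neq O$ is proximate to its immediate predecessor $P^-$. It is \emph{free} if it is proximate to no other point. Otherwise it is a \emph{satellite} point, and it is proximate to exactly one more point, denoted $P^\flat$. In that case $P^-\to P^\flat$. If $P\to Q$, exactly one point in the first neighbourhood of $P$ is proximate to $Q$.

Let $\rho_Q$ be the number of branches whose strict transforms in $X$ meet $E_Q$. With all sums taken over $\cK$,
\begin{equation}\label{eq:prox}
v_P=m_P+\sum_{Q:\,P\to Q}v_Q,\qquad m_Q=\rho_Q+\sum_{P:\,P\to Q}m_P,\qquad \sum_Q\rho_Q=b .
\end{equation}
Adding the middle equalities over all $Q$ gives
\begin{equation}\label{eq:sat}
\sum_{P\text{ satellite}}m_P=m-b .
\end{equation}
The formulas of Noether and Milnor give
\begin{equation}\label{eq:mu}
\mu+b-1=\sum_Pm_P(m_P-1).
\end{equation}
Since $b\leqslant m$, it follows that $\mu\geqslant(m-1)^2$, and so $m\leqslant2\sqrt\mu$.

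\begin{definition}
A point $P\ne O$ of a branch $\gamma$ is a \emph{drop} of $\gamma$ if $m_P(\gamma)<m_{P^-}(\gamma)$.
\end{definition}

\begin{lemma}\label{lem:drops}
A branch $\gamma$ of multiplicity $m(\gamma)$ has at most $2\log_2m(\gamma)$ drops.
\end{lemma}

\begin{proof}
Let $u_0>\dots>u_t=1$ be the distinct multiplicities of the infinitely near points of $\gamma$, so that there are $t$ drops. Put $u_{t+1}=1$. For $i<t$, let $Q$ be the last point of multiplicity $u_i$. The multiplicities of the points of $\gamma$ proximate to $Q$ add up to $u_i$, and the first of them is $u_{i+1}<u_i$. Hence there is a second one, and it is at least $u_{i+2}$. Thus $u_i\geqslant u_{i+1}+u_{i+2}\geqslant2u_{i+2}$, which gives $u_0\geqslant2^{t/2}$.
\end{proof}

\subsection{Irreducible curves}\label{sub:branch}

For a branch we use the Puiseux pairs $(n_1,l_1),\dots,(n_g,l_g)$ in the normalization of \cite{AAG}. Here $n_j\geqslant2$, $l_j\geqslant1$ and $\gcd(n_j,l_j)=1$, and all such sequences occur. Put
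\[
e_j=n_{j+1}\cdots n_g,\qquad w_1=n_1+l_1,\qquad w_j=n_jn_{j-1}w_{j-1}+l_j\quad(j\geqslant2).
\]
Then $e_0=m$, $e_g=1$, and the Puiseux characteristic is $\beta_j=m+l_1e_1+\dots+l_je_j$.

By Enriques' theorem \cite[\S5.5]{Ca}, the points of $\cK\smallsetminus\{O\}$ form $g$ consecutive blocks. The $j$-th block consists of $\fl{l_j/n_j}$ free points of multiplicity $e_{j-1}$, one further free point, and satellite points.

By M.~Saito's theorem \cite{MS}, the exponents in $(0,1)$ are the numbers
\begin{equation}\label{eq:MS}
\frac1{e_j}\Bigl(c+\frac h{n_j}+\frac a{w_j}\Bigr),\qquad 1\leqslant j\leqslant g,\quad 0\leqslant c<e_j,\quad a,h\geqslant1,\quad\frac h{n_j}+\frac a{w_j}<1 .
\end{equation}
We shall use the following consequence in the proof of Theorem \ref{thm:branch}.

\begin{proposition}[{\cite[Sections 2 and 3]{AAG}}]\label{prop:AAG}
For a branch, $\mu=(m-1)^2+\sum_jl_je_j(e_{j-1}-1)$, and for $0<r<1$,
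\[
2\mu\,\phi_f(r)=(2m-1)r(1-r)-B(mr)+\sum_{j=1}^gl_j\Bigl(e_jr(1-r)-\frac{B(e_{j-1}r)}{n_j}\Bigr)-\sum_{j=1}^gT_j,
\]
where
\[
T_j=(n_j-1)\{e_jr\}-2\sum_{1\leqslant h\leqslant n_j\{e_jr\}}\Bigl\{w_j\Bigl(\{e_jr\}-\frac h{n_j}\Bigr)\Bigr\}.
\]
\end{proposition}

\subsection{Hodge spectral exponents and multiplier ideals}

For $0<r<1$ the multiplier ideal of $f$ is
\[
\cJ(f^r)=\pi_*\cO_X\Bigl(K_\pi-\sum_P\fl{rv_P}E_P\Bigr).
\]
By results of Varchenko and Budur \cite{Va,Bu},
\[
\#\{\alpha_i\leqslant r\}=\dim_\C\cO/\cJ(f^r).
\]
The next lemma computes this colength by Riemann--Roch and local vanishing. The method is standard; compare \cite{AADG}. Put
\[
k_P=\fl{rv_P}-\sum_{Q:\,P\to Q}\fl{rv_Q}.
\]
By \eqref{eq:prox}, $k_P\geqslant0$.

\begin{lemma}\label{lem:RR}
For $0<r<1$ we have $\#\{\alpha_i\leqslant r\}=\sum_P\binom{k_P}2$. If $2r<1$ and $2r$ is dominating, then $r$ is dominating.
\end{lemma}

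\begin{proof}
Let $\overline E_P$ be the total transform in $X$ of the exceptional curve of $P$. These divisors are pairwise orthogonal, and
\[
\overline E_P^{\,2}=-1,\qquad K_\pi=\sum_P\overline E_P,\qquad E_Q=\overline E_Q-\sum_{P:\,P\to Q}\overline E_P .
\]
For every integral divisor $F=\sum\nu_P\overline E_P$ we have
\begin{equation}\label{eq:RR}
\dim\cO/\pi_*\cO_X(-F)-\dim R^1\pi_*\cO_X(-F)=-\tfrac12F\cdot(F+K_\pi)=\sum_P\frac{\nu_P(\nu_P+1)}2 .
\end{equation}
Indeed, the first two expressions vanish for $F=0$, and both increase by $1-F\cdot E_Q$ when $F$ is replaced by $F+E_Q$.

Now $\sum\fl{rv_P}E_P=\sum k_P\overline E_P$. Take $\nu_P=k_P-1$ in \eqref{eq:RR}. The direct image is $\cJ(f^r)$, and $R^1\pi_*$ vanishes by local vanishing \cite[Theorem 9.4.1]{La}. This proves the formula.

Next take $\nu_P=2k_P-1$. Since $2\fl{rv_P}\leqslant\fl{2rv_P}$, the direct image contains $\cJ(f^{2r})$. Hence
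\[
\#\{\alpha_i\leqslant2r\}\geqslant\sum_P\binom{2k_P}2\geqslant4\sum_P\binom{k_P}2=4\,\#\{\alpha_i\leqslant r\}.
\]
This says that $4\phi_f(r)\geqslant\phi_f(2r)$.
\end{proof}

\section{The cumulative difference function}

For $x\geqslant0$ let
\[
G(x)=\sum_{i\geqslant1}\max(x-i,0)=\binom{\fl x}2+\fl x\{x\}=\frac{x(x-1)+B(x)}2 .
\]
This is the piecewise linear interpolation of $k\mapsto\binom k2$. Fix $0<r<1$ and put
\[
\theta_P=\{rm_P\},\qquad\eps_P=\{rv_P\},\qquad\sigma_Q=\fl{rm_Q}-\sum_{P:\,P\to Q}\fl{rm_P}.
\]
By \eqref{eq:prox}, $\sigma_Q\geqslant0$. Let $\kappa$ be the number of satellite points $P$ such that $\theta_P+\eps_{P^-}+\eps_{P^\flat}\geqslant2$. Finally, put
\begin{gather*}
\psi_r(j)=j(j-1)r^2-2G(jr)=jr(1-r)-B(jr),\\
\Lambda(f)=b+24\sum_\gamma\log_2m(\gamma),
\end{gather*}
where $\gamma$ runs over the branches of $f$.

\begin{theorem}\label{thm:count}
For every reduced plane curve and $0<r<1$,
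\[
\#\{\alpha_i\leqslant r\}=\sum_PG(rm_P)-\sum_Q\eps_Q\sigma_Q+\kappa .
\]
In particular, $\bigl|\#\{\alpha_i\leqslant r\}-\sum_PG(rm_P)\bigr|\leqslant m$.
\end{theorem}

\begin{theorem}\label{thm:phi}
For every reduced plane curve and $0<r<1$,
\[
2\mu\,\phi_f(r)=\sum_P\psi_r(m_P)-(b-1)r^2+2\sum_Q\eps_Q\sigma_Q-2\kappa\;\geqslant\;\sum_P\psi_r(m_P)-\Lambda(f)+1 .
\]
Moreover $0\leqslant\psi_r(j)\leqslant j/4$ for all $j\geqslant1$, and with $s=\min(r,1-r)$,
\begin{equation}\label{eq:psi}
\sum_P\psi_r(m_P)\geqslant\tfrac14\min\bigl(\mu s^2,\sqrt\mu\,s\bigr).
\end{equation}
\end{theorem}

The error $m$ in Theorem \ref{thm:count} is small enough for Question \ref{Q1}. It can be as large as the main term in Theorem \ref{thm:phi}, which is why Question \ref{Q2} needs the finer error $\Lambda(f)$.

\subsection{Proof of Theorem \ref{thm:count}}

Write $a_P=\fl{rm_P}$ and $k_P=a_P+t_P$. By the first equality in \eqref{eq:prox},
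\begin{equation}\label{eq:carry}
t_P=\theta_P+\sum_{Q:\,P\to Q}\eps_Q-\eps_P=\Bigl\lfloor\theta_P+\sum_{Q:\,P\to Q}\eps_Q\Bigr\rfloor .
\end{equation}
So $t_P\in\{0,1,2\}$, and $t_P=2$ exactly at the satellite points counted by $\kappa$. Moreover,
\[
\binom{k_P}2-G(rm_P)=a_P(t_P-\theta_P)+\binom{t_P}2=a_P\Bigl(\sum_{Q:\,P\to Q}\eps_Q-\eps_P\Bigr)+\binom{t_P}2 .
\]
Sum over $P$. The coefficient of $\eps_Q$ is $-\sigma_Q$, so Lemma \ref{lem:RR} gives the formula.

By \eqref{eq:sat} we have $0\leqslant\kappa\leqslant m-b$. Also
\[
0\leqslant\sum_Q\eps_Q\sigma_Q\leqslant\sum_Q\sigma_Q=a_O-\sum_{P\text{ satellite}}a_P\leqslant m .
\]
The estimate follows. \qed

\subsection{Proof of Theorem \ref{thm:phi}}

The equality follows from Theorem \ref{thm:count} and \eqref{eq:mu}. For the inequality next to it we must show that
\begin{equation}\label{eq:goal}
\kappa-\sum_Q\eps_Q\sigma_Q\leqslant12\sum_\gamma\log_2m(\gamma).
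\end{equation}

Say that a satellite point $P$ \emph{continues} $P^-$ if $P^-$ is a satellite point with $(P^-)^\flat=P^\flat$ and $m_{P^-}=m_P$. A point is continued by at most one point. So the satellite points are partitioned into maximal sequences of consecutive points, each continuing the previous one. We call these sequences \emph{runs}, and denote their number by $R$.

\smallskip
\emph{Step 1: $\kappa-\sum_Q\eps_Q\sigma_Q\leqslant2R$.} Consider a run of $q$ points $P$, with common values $P^\flat=Q$ and $\theta_P=\theta$. By \eqref{eq:carry},
\[
t_P=\theta+\eps_Q+\eps_{P^-}-\eps_P .
\]
If $\theta+\eps_Q\leqslant1$, no point of the run has $t_P=2$. Otherwise $t_P\geqslant1$ along the run. The number of its points with $t_P=2$ is then the telescoping sum
\[
\sum_P(t_P-1)\leqslant q(\theta+\eps_Q-1)+1\leqslant q\theta\eps_Q+1 .
\]
Adding over all runs,
\[
\kappa\leqslant R+\sum_Q\eps_Q\sum_{P:\,P^\flat=Q}\theta_P .
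\]
On the other hand, \eqref{eq:prox} gives
\[
\sigma_Q=r\rho_Q-\theta_Q+\sum_{P:\,P\to Q}\theta_P\geqslant\sum_{P:\,P^\flat=Q}\theta_P-1 .
\]
We use this for the points $Q$ of the form $P^\flat$, of which there are at most $R$, and we use $\sigma_Q\geqslant0$ for the others. This proves Step 1.

\smallskip
\emph{Step 2: $R\leqslant6\sum_\gamma\log_2m(\gamma)$.} By Lemma \ref{lem:drops}, it is enough to assign to each run a pair (branch, drop of that branch) so that each pair is used at most three times. Let $P$ be the first point of a run and $Q=P^\flat$. At least one of the following cases occurs, and we choose one.

\begin{enumerate}
\item $P^-$ lies in the first neighbourhood of $Q$. For a branch $\gamma$ through $P$ we have $m_Q(\gamma)\geqslant m_{P^-}(\gamma)+m_P(\gamma)$, so $P^-$ is a drop of $\gamma$. The pair $(\gamma,P^-)$ determines $P$.
\item $P$ is a drop of some branch $\gamma$. We use the pair $(\gamma,P)$.
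\item $P^-$ is not in the first neighbourhood of $Q$, and some branch $\gamma$ passes through $P^-$ but not through $P$. Let $P_1$ be the point of $\gamma$ in the first neighbourhood of $Q$. The distinct points $P_1$ and $P^-$ of $\gamma$ are both proximate to $Q$, so $P_1$ is a drop of $\gamma$. The pair $(\gamma,P_1)$ determines $Q$. It then determines $P^-$, as the last point of $\gamma$ proximate to $Q$, and hence $P$.
\end{enumerate}

Indeed, if (1) fails, then $P^-$ is a satellite point with $(P^-)^\flat=Q$. Since $P$ does not continue it, $m_P<m_{P^-}$, and (2) or (3) holds. This proves Step 2, and with it \eqref{eq:goal}.

\smallskip
\emph{Step 3: the function $\psi_r$.} Clearly $\psi_r(j)=\psi_s(j)\leqslant j/4$. If $js\leqslant1$, then
\begin{equation}\label{eq:small}
\psi_r(j)=js(1-s)-js(1-js)=j(j-1)s^2 .
\end{equation}
If $js\geqslant1$, then $\psi_r(j)\geqslant js/2-1/4\geqslant js/4$. In both cases
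\[
\psi_r(j)\geqslant\tfrac14H\bigl(j(j-1)s^2\bigr),\qquad H(y)=\min(y,\sqrt y).
\]
The function $H$ is increasing and concave, and $H(0)=0$, so it is subadditive. Now \eqref{eq:mu} gives \eqref{eq:psi}. \qed

\section{Characterization of the limit distributions}

For $j\geqslant2$ consider the probability density
\[
D_j=\frac1{j-1}\sum_{i=1}^{j-1}\mathbf 1_{[i/j,\,1+i/j)} .
\]
It is symmetric about $1$ up to a null set, and $D_j(s)=\fl{js}/(j-1)$ on $[0,1)$. It is the limit distribution of $y^j=x^k$ as $k\to\infty$. The exceptional limit found in \cite{AAG} is $D_2$.

We attach to $f$ the weights
\[
\omega_j(f)=\frac{j(j-1)\,\#\{P\in\cK\mid m_P=j\}}{\mu+b-1}\qquad(j\geqslant2).
\]
By \eqref{eq:mu} their sum is $1$. Let $\Delta$ be the set of sequences $c=(c_j)_{j\geqslant2}$ of non-negative real numbers with sum at most $1$. It is compact for coordinatewise convergence. For $c\in\Delta$ put
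\[
c_\infty=1-\sum_{j\geqslant2}c_j,\qquad D_c=c_\infty N_2+\sum_{j\geqslant2}c_jD_j .
\]

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item For every reduced plane curve and $0<r<1$,
\[
\Bigl|\frac1\mu\#\{\alpha_i\leqslant r\}-\int_0^rD_{\omega(f)}(s)\,ds\Bigr|\leqslant\frac3{\sqrt\mu}.
\]
\item Let $(f^{(i)})$ be a sequence of reduced plane curves with $\mu\to\infty$. Then $D_{f^{(i)}}$ converges if and only if $c_j=\lim_i\omega_j(f^{(i)})$ exists for every $j\geqslant2$. In that case the limit is $D_c$.
\item The distributions $D_c$, $c\in\Delta$, are pairwise distinct, and each is the limit of such a sequence.
\item $D_c$ is the limit of such a sequence of irreducible curves if and only if the set $\{j\geqslant2\mid c_j>0\}$ is totally ordered by divisibility.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $0\leqslant r\leqslant1$,
\begin{equation}\label{eq:Fj}
\int_0^rD_j(s)\,ds=\frac{G(jr)}{j(j-1)}=\frac{r^2}2-\frac{\psi_r(j)}{2j(j-1)} .
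\end{equation}
Hence
\[
\sum_PG(rm_P)=(\mu+b-1)\int_0^rD_{\omega(f)}(s)\,ds,
\]
and the last integral is at most $1/2$. By Theorem \ref{thm:count}, the difference in (1) is at most
\[
\frac m\mu+\frac{b-1}{2\mu}\leqslant\frac{3m}{2\mu}\leqslant\frac3{\sqrt\mu}.
\]

(2) We first show that $c\mapsto D_c$ is continuous and injective. By \eqref{eq:Fj},
\[
\int_0^rD_c(s)\,ds=\frac{r^2}2-\sum_{j\geqslant2}c_j\frac{\psi_r(j)}{2j(j-1)},
\]
and the coefficient of $c_j$ is at most $1/(8(j-1))$ in absolute value. This tends to zero, which gives continuity.

On $(0,1)$ the distribution $D_c$ has the right-continuous density
\[
c_\infty s+\sum_jc_j\frac{\fl{js}}{j-1},
\]
where the series converges uniformly. For $q\geqslant2$ its jump at $1/q$ is
\[
J_q=\sum_{j:\,q\mid j}\frac{c_j}{j-1}.
\]
Since $j$ has at most $2(j-1)$ divisors, $\sum_qJ_q<\infty$. So M\"obius inversion applies and recovers each $c_j/(j-1)$ from the numbers $J_q$. This proves injectivity.

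All the distributions involved are symmetric about $1$, and $D_c$ has no atoms. Therefore (1) and continuity show that $D_{f^{(i)}}\to D_c$ along any subsequence on which $\omega(f^{(i)})\to c$. Part (2) now follows from the compactness of $\Delta$ and injectivity.

(3) Distinctness has just been proved. Let $A\subset\Delta$ be the set of limits of $\omega(f^{(i)})$ over all sequences with $\mu\to\infty$. It is closed, by a diagonal argument. Consider the curves
\[
\prod_{j=2}^K\bigl((y-jx)^j-x^{j(q_j+1)}\bigr),\qquad q_j\geqslant1 .
\]
The factors have distinct tangents. Thus $\cK$ consists of $O$ and, for each $j$, of $q_j$ points of multiplicity $j$. Letting the $q_j$ tend to infinity at suitable rates, we see that $A$ contains every finitely supported sequence with sum $1$. These are dense in $\Delta$: truncate $c$, and put the missing mass on an index tending to infinity.

(4) Let $f$ be a branch. By Subsection \ref{sub:branch} and \eqref{eq:sat}, at most $1+g+(m-1)\leqslant2m$ points of $\cK$ have a multiplicity outside $\{e_0,\dots,e_{g-1}\}$. Suppose that $c_j>0$ for a sequence of branches. Then the number of points of multiplicity $j$ is at least a positive constant times $\mu$, so it eventually exceeds $2m\leqslant4\sqrt\mu$. Thus $j$ is eventually one of $e_0,\dots,e_{g-1}$. Of any two of these numbers, one divides the other. This proves necessity.

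Conversely, any finite divisibility chain of integers greater than $1$ has the form $e_{g-1}\mid\dots\mid e_0$. Fix the corresponding $n_j$, and let the $l_j$ tend to infinity at suitable rates through integers prime to $n_j$. There are $l_j/n_j+O(1)$ points of multiplicity $e_{j-1}$, and boundedly many other points. So every sequence with sum $1$ supported on the chain is a limit for branches. For general $c$ we truncate its support and put the missing mass on a large multiple of the indices retained. We conclude by a diagonal argument, as in (3).
\end{proof}

\begin{corollary}
For reduced plane curves with $\mu\to\infty$, we have $D_f\to N_2$ if and only if the number of infinitely near multiple points of $f$ is $o(\mu)$.
\end{corollary}

\begin{proof}
Convergence to $N_2$ means that $\omega_j\to0$ for each $j$. By \eqref{eq:mu}, at most $(\mu+b-1)/K^2$ points have multiplicity greater than $K$, and $\mu+b-1\leqslant3\mu$. Let $K\to\infty$.
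\end{proof}

\begin{corollary}\label{cor:TS}
Fix $k\geqslant1$, and consider a sequence of germs
\[
f=f_1(x_1,y_1)+\dots+f_k(x_k,y_k),
\]
where the $f_t$ are reduced plane curves and every $\mu(f_t)\to\infty$. Then $\liminf\phi_f(r)\geqslant0$ for all $0<r<k$.
\end{corollary}

\begin{proof}
Pass to a subsequence on which every $D_{f_t}$ converges. By the Thom--Sebastiani theorem for the spectrum \cite{Va}, $D_f$ converges to the convolution of the $k$ limits. Each limit $D_c$ is symmetric and unimodal. By \eqref{eq:Fj} and $\psi_r\geqslant0$, it is more peaked than $N_2$: it gives at least as much mass to every interval centred at $1$. Birnbaum's theorem \cite{Bi} states that this order is preserved under convolution of symmetric unimodal densities. So the limit of $D_f$ is more peaked than $N_{2k}$, which is the assertion.
\end{proof}

\section{Dominating values}

\begin{theorem}\label{thm:dom}
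Let $f$ be a reduced plane curve. Every $r$ with
\[
0<r\leqslant1-\frac{12\,\Lambda(f)}{\sqrt\mu}
\]
is a dominating value. In particular, given $b$ and $r_0<1$, only finitely many equisingularity classes with $b$ branches have a non-dominating value in $(0,r_0]$.
\end{theorem}

\begin{theorem}\label{thm:branch}
\begin{enumerate}
\item For every irreducible plane curve, all positive $r\leqslant1-444\log_2\mu/\sqrt\mu$ are dominating.
\item There are irreducible plane curves with arbitrarily large $\mu$ that have a non-dominating value $r\leqslant1-\log_2\mu/(40\sqrt\mu)$.
\item For every irreducible plane curve, all $r\in(0,7/10)$ are dominating. The value $7/10$ is not dominating for $y^2=x^5$.
\end{enumerate}
\end{theorem}

\begin{remark}
The term $b$ in $\Lambda(f)$ cannot be replaced by $o(b)$. For an ordinary $m$-fold point we have $b=m$ and $\mu=(m-1)^2$, and Lemma \ref{lem:RR} gives
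\[
2\mu\,\phi_f(k/m)=k-\frac{2m-1}{m^2}\,k^2 .
\]
This is negative for $m/2+1\leqslant k<m$. So reducible curves have non-dominating values arbitrarily close to $1/2$.
\end{remark}

\subsection{Proof of Theorems \ref{thm:dom} and \ref{thm:branch}(1)}

Put $s_0=4\Lambda(f)/\sqrt\mu$. If $s_0\geqslant1/3$ the range in Theorem \ref{thm:dom} is empty, so assume $s_0<1/3$. Let $r\in[s_0,1-s_0]$. Then $\sqrt\mu\,\min(r,1-r)\geqslant4\Lambda(f)\geqslant1$, and Theorem \ref{thm:phi} gives
\[
2\mu\,\phi_f(r)\geqslant\Lambda(f)-\Lambda(f)+1>0 .
\]
In particular $[1/3,2/3]$ consists of dominating values. Every smaller positive number can be doubled repeatedly until it falls in this interval, so it is dominating by Lemma \ref{lem:RR}. Thus all of $(0,1-s_0]$ is dominating.

Since $m(\gamma)\leqslant2\sqrt\mu$, we have
\[
\Lambda(f)\leqslant b\,(25+12\log_2\mu).
\]
There are finitely many equisingularity classes with a given Milnor number, and the finiteness statement follows. For a branch $\mu\geqslant2$, so $\Lambda(f)\leqslant37\log_2\mu$. This gives Theorem \ref{thm:branch}(1). \qed

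\subsection{Proof of Theorem \ref{thm:branch}(2)}

We make almost all the terms $T_j$ of Proposition \ref{prop:AAG} positive at the same $r$, while keeping $\mu$ comparable with $m^2$. Let $g$ be large and put
\[
n_1=\dots=n_g=2,\qquad m=2^g,\qquad s=\frac g{10m},\qquad r=1-s .
\]
Then $e_j=2^{g-j}$. Call $j$ \emph{early} if $e_js>1/8$, and \emph{late} otherwise. An early index satisfies $2^j<g$, so there are at most $\log_2g$ of them. We choose odd numbers $l_1,\dots,l_g$ in this order. All the $w_j$ are then odd.

For early $j$ take $l_j=1$. The sum in $T_j$ has at most one term, so $T_j\geqslant-2$.

For late $j$ we have $\{e_jr\}=1-e_js\geqslant7/8$. Since $w_j$ is odd,
\[
T_j=\{e_jr\}-2\bigl\{\tfrac12-w_je_js\bigr\}.
\]
As $l_j$ runs through $1,3,5,\dots$, the number $w_je_js$ increases in steps of $2e_js\leqslant1/4$. Hence there is an odd
\[
l_j\leqslant3+\frac1{e_js}\leqslant\frac2{e_js}
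\]
with $\{\frac12-w_je_js\}<1/4$. With this choice $T_j\geqslant3/8$.

We bound the other terms in Proposition \ref{prop:AAG}. The first two contribute at most $2ms$. The term containing $l_j$ equals $\frac12l_j\psi_r(2e_j)$. For early $j$ it is at most $e_js$, and these terms add up to at most $ms$. For late $j$, \eqref{eq:small} shows that it is at most $2l_je_j^2s^2\leqslant4e_js$. These terms add up to at most $1$, since $\sum_{j\text{ late}}e_js\leqslant1/4$. Therefore
\[
2\mu\,\phi_f(r)\leqslant\frac{3g}{10}+1+2\log_2g-\frac38\,(g-\log_2g),
\]
which is negative for large $g$.

Finally, for large $g$,
\[
(m-1)^2\leqslant\mu\leqslant m^2+\sum_{j\text{ early}}2e_j^2+\sum_{j\text{ late}}\frac{4e_j}s\leqslant\frac53m^2+\frac1{s^2}\leqslant2m^2 .
\]
Hence $g\geqslant\frac13\log_2\mu$ and $m\leqslant\frac43\sqrt\mu$ for large $g$. It follows that $s\geqslant\log_2\mu/(40\sqrt\mu)$. \qed

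\subsection{Proof of Theorem \ref{thm:branch}(3)}

The curve $y^2=x^5$ has $\mu=4$ and $\alpha_1=7/10$, so $2\mu\,\phi_f(7/10)=1.96-2<0$.

For the positive assertion, Lemma \ref{lem:RR} allows us to assume $7/20\leqslant r<7/10$. Then $r(1-r)>0.21$.

We first bound $T_j$. Let $k=\fl{n_j\{e_jr\}}$. Since $\gcd(w_j,n_j)=1$, the $k$ fractional parts in $T_j$ are distinct and differ by multiples of $1/n_j$. Their sum is therefore at least $k(k-1)/(2n_j)$. Using $\{e_jr\}<(k+1)/n_j$, we get
\[
T_j\leqslant\frac{(n_j-1)(k+1)-k(k-1)}{n_j}=\frac{n_j-1+k(n_j-k)}{n_j}\leqslant\frac{n_j}4+1-\frac1{n_j}.
\]
As $B\leqslant1/4$, Proposition \ref{prop:AAG} gives $2\mu\,\phi_f(r)>\Theta$, where
\[
\Theta=0.42\,m-0.46+\sum_{j=1}^gl_j\Bigl(0.21\,e_j-\frac1{4n_j}\Bigr)-\sum_{j=1}^g\Bigl(\frac{n_j}4+1-\frac1{n_j}\Bigr).
\]
Note that $\Theta$ increases with each $l_j$.

\smallskip
\emph{One Puiseux pair.} Here $n_1=m$ and
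\[
\Theta=0.17\,m-1.46+\frac1m+l_1\Bigl(0.21-\frac1{4m}\Bigr).
\]
This is positive for $m\geqslant7$. For $m=6,5,4,3,2$ it is positive as soon as $l_1\geqslant2,3,4,5,8$, respectively. Twelve classes $y^m=x^{m+l_1}$ remain.

\smallskip
\emph{Several Puiseux pairs.} For $g\geqslant2$ we have
\[
\sum_jn_j\leqslant n_1+e_1\leqslant\frac m2+2,\qquad\sum_{j\geqslant1}e_j\geqslant2^g-1 .
\]
Replacing every $l_j$ by $1$ gives
\[
\Theta\geqslant0.295\,m-1.17+0.21\cdot2^g-g\geqslant0.295\,m-2.49,
\]
which is positive for $m\geqslant9$. For $(n_1,\dots,n_g)=(2,3)$, $(3,2)$, $(2,4)$, $(4,2)$, $(2,2,2)$ and all $l_j=1$, the values of $\Theta$ are $0.275$, $0.065$, $1.0125$, $0.5925$, $0.995$. For $(n_1,n_2)=(2,2)$,
\[
\Theta=-0.78+0.295\,l_1+0.085\,l_2 .
\]
This is positive unless $l_1=1$ and $l_2\in\{1,3,5\}$.

\smallskip
\emph{The remaining fifteen classes.} The function $\phi_f$ is positive on $(0,\alpha_1)$ and increases between consecutive exponents. So it suffices to check that $\mu\alpha_i^2>2i$ whenever $\alpha_i<7/10$. The curves $y^2=x^3$ and $y^2=x^5$ have no such exponent. For the other thirteen, the exponents come from \eqref{eq:MS}, and the last column below is a lower bound for $\min_i(\mu\alpha_i^2-2i)$.
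\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|c}
\text{class}&\mu&\text{exponents below }7/10&\text{lower bound}\\\hline
y^2=x^7&6&\frac9{14}&0.47\\
y^2=x^9&8&\frac{11}{18}&0.98\\
y^3=x^4&6&\frac7{12}&0.04\\
y^3=x^5&8&\frac8{15}&0.27\\
y^3=x^7&12&\frac{10}{21},\frac{13}{21}&0.59\\
y^4=x^5&12&\frac9{20},\frac{13}{20}&0.43\\
y^4=x^7&18&\frac{11}{28},\frac{15}{28},\frac{18}{28},\frac{19}{28}&0.28\\
y^5=x^6&20&\frac{11}{30},\frac{16}{30},\frac{17}{30}&0.42\\
y^5=x^7&24&\frac{12}{35},\frac{17}{35},\frac{19}{35},\frac{22}{35},\frac{24}{35}&0.82\\
y^6=x^7&30&\frac{13}{42},\frac{19}{42},\frac{20}{42},\frac{25}{42},\frac{26}{42},\frac{27}{42}&0.39\\
(2,1),(2,1)&16&\frac5{12},\frac{15}{26},\frac{17}{26}&0.77\\
(2,1),(2,3)&18&\frac5{12},\frac{17}{30},\frac{19}{30}&1.12\\
(2,1),(2,5)&20&\frac5{12},\frac{19}{34},\frac{21}{34},\frac{23}{34}&1.15
\end{array}
\]
All the bounds are positive, which completes the proof. \qed

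\end{document}
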